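\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Coincidences of prime power division fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$. Daniels and Lozano-Robledo proved that two division fields of $E$ of distinct prime power levels can be equal only if the levels are $2$ and $4$, or $2$ and $3$. They parametrized the curves for which this happens, and they described the largest abelian subfield of $\Q(E[p])$. Their proofs rest on the classifications of $2$-adic images and of abelian division fields, and on computer searches. We give short proofs of these results, parametrizations included, that use neither classification and can be checked by hand. We also find one curve that is missing from their family with $\Q(E[2])=\Q(E[3])$.
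\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve and let $n\geq 2$. The coordinates of the points of $E[n]$ generate the $n$-th division field $\Q(E[n])$, whose Galois group is the image of the representation
$$\rho_{E,n}\colon G_\Q=\Gal(\overline{\Q}/\Q)\to\GL(2,\Z/n\Z).$$
Two different levels can give the same field. For example, $y^2=x^3+13x-34$ has $\Q(E[2])=\Q(E[4])=\Q(i)$, and $y^2=x^3+405x-9882$ has $\Q(E[2])=\Q(E[3])=\Q(\zeta_3,\sqrt[3]{3})$. Both examples come from the paper \cite{DLR} of Daniels and Lozano-Robledo, who showed that no other pair of prime powers behaves in this way.

Before their work, Rouse and Zureick-Brown \cite{RZB} had treated powers of $2$ for curves without complex multiplication, and Brau and Jones \cite{BJ} had studied the inclusion $\Q(E[2])\subseteq\Q(E[3])$. Since then, Yvon \cite{Yvon} has studied coincidences over number fields, Daniels and Rouse \cite{DR} have used modular curves and Magma to classify the equalities $\Q(E[p^{n+1}])=\Q(E[p^n],\zeta_{p^{n+1}})$, and Milner and Shotton \cite{MS} have found new coincidences at levels that are not prime powers.

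In this paper we give simpler proofs of the two main theorems of \cite{DLR}. The first compares powers of the same prime.

\begin{theorem}[{\cite[Theorem 1.4]{DLR}}]\label{thm:vertical}
Let $E/\Q$ be an elliptic curve, let $p$ be a prime, and let $n\geq1$.
\begin{enumerate}
\item If $\Q(E[p^{n+1}])=\Q(E[p^n])$, then $p^n=2$, and $E$ is $\Q$-isomorphic to $y^2=x^3+A(t)x+B(t)$ for some $t\in\Q$, where
\begin{align*}
A(t)&=-27(t^2-8t-11)^3(t^2-3),\\
B(t)&=54(t^2-8t-11)^4(t^2+2t+3)(t^2-6t-9).
\end{align*}
\item If $\zeta_{p^{n+1}}\in\Q(E[p^n])$, then $p=2$.
\end{enumerate}
\end{theorem}

The polynomials $A(t)$ and $B(t)$ are those of \cite{DLR}, written in factored form. The second theorem compares different primes.

\begin{theorem}[{\cite[Theorem 1.7]{DLR}}]\label{thm:horizontal}
Let $E/\Q$ be an elliptic curve, let $p\neq q$ be primes, and let $n,m\geq1$.
\begin{enumerate}
\item If $p<q$ and $\Q(E[p^n])=\Q(E[q^m])$, then $p^n=2$ and $q^m=3$. Moreover, for some $t\in\Q$, either $E$ or its twist by $-3$ is $\Q$-isomorphic to
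\begin{align*}
E'_t\colon y^2=x^3&-3t(t^3-2)(t^3+2)^3(t^3+4)x\\
&-2(t^3+2)^4(t^{12}+4t^9+24t^6+40t^3-8).
\end{align*}
\item Let $p$ be odd and put $K_p(E)=\Q(E[p])\cap\Q^{\mathrm{ab}}$. Then $K_p(E)=F(\zeta_p)$ and
$$\Gal(K_p(E)/\Q)\simeq(\Z/p\Z)^\times\times C,$$
where $C\simeq\Gal(F/\Q)$ is cyclic of order dividing $p-1$. If $E$ has no rational $p$-isogeny, then $\#C\leq2$.
\item If $\Q(\zeta_{q^n})\subseteq\Q(E[p])$ and $\Q(\zeta_{q^n})$ is not one of $\Q$, $\Q(i)$, $\Q(\zeta_3)$, then $\varphi(q^n)$ divides $p-1$, the curve $E$ has a rational $p$-isogeny, and $p\in\{2,3,5,7,11,13,17,19,37,43,67,163\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
We have made two small corrections to the statement in the arXiv version of \cite{DLR}. First, the family given there is $E'_t$ with its coefficients multiplied by $t^8$ and $t^{12}$. This is the same curve when $t\neq0$, but it is singular at $t=0$, and so that family has no member with $j=0$. The curve $E'_0$, which is isomorphic to $y^2=x^3+4$, does have to be included. Its points of order $3$ are $(0,\pm2)$ and $(x,\pm2\sqrt{-3})$ with $x^3=-16$, so its $2$- and $3$-division fields both equal $\Q(\zeta_3,\sqrt[3]{2})$. Second, part (2) needs $p$ to be odd, as the proof in \cite{DLR} assumes. The field $K_2(E)$ can be $\Q$, quadratic, or cyclic cubic.
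\end{remark}

The original proof of Theorem \ref{thm:vertical} searches through the $1208$ possible $2$-adic images found in \cite{RZB}, and treats curves with complex multiplication separately using \cite{LR}. We show instead that $\Q(E[4])=\Q(E[8])$ would produce a point on $y^2=x^4+1$ over $\Q(\zeta_8)$.

The original proof of Theorem \ref{thm:horizontal} computes commutators inside each type of maximal subgroup of $\GL(2,\FF_p)$. It also uses the classification of exceptional images, the classification of abelian division fields in \cite{GL}, and Magma searches at levels $4$, $6$, $9$, $12$, $20$ and $28$. Here one bound on a centralizer handles the Cartan normalizers and the exceptional groups together. Two odd primes are separated by an element of inertia, and level $4$ is handled with $\sqrt[4]{\Delta}$. Both families are obtained directly from the points of order $2$, with no modular curves.

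Beyond textbook material, we need only Dickson's classification of subgroups and the Mordell--Weil groups of four curves of rank $0$. Mazur's isogeny theorem serves only to write down the list of primes in Theorem \ref{thm:horizontal}(3). No result of \cite{DLR} is used, and we do not revisit its further theorems on composite levels.

Section \ref{sec:background} collects the background. We prove Theorem \ref{thm:vertical} in Section \ref{sec:towers}, parts (2) and (3) of Theorem \ref{thm:horizontal} in Section \ref{sec:abelian}, and part (1) in Section \ref{sec:horizontal}.

\section{Galois representations and small division fields}\label{sec:background}

Throughout, we write
$$E\colon y^2=x^3+Ax+B=(x-e_1)(x-e_2)(x-e_3),\qquad \Delta=-16(4A^3+27B^2)=16\prod_{j<k}(e_j-e_k)^2.$$
A change of model multiplies $\Delta$ by a twelfth power. The group $\Gal(\Q(E[2])/\Q)$ is a subgroup of $S_3$, and the only possible quadratic subfield of $\Q(E[2])$ is $\Q(\sqrt\Delta)$.

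By the Weil pairing, $\det\rho_{E,n}$ is the cyclotomic character, so $\zeta_n\in\Q(E[n])$. For odd $p$, complex conjugation $c$ therefore acts as $\diag(1,-1)$ in a suitable basis of the Tate module $T_p(E)$. The kernel of $\GL(2,\Z/p^n\Z)\to\GL(2,\FF_p)$ has exponent dividing $p^{n-1}$, and hence so does $\Gal(\Q(E[p^n])/\Q(E[p]))$. Finally, if $\tau\in G_\Q$ lies in an inertia group at a prime $q\neq p$, then some positive power of $\tau$ is unipotent on $T_p(E)$, because $E$ is potentially semistable at $q$ (see also \cite[Appendix]{ST}).

We quote two further results.

\begin{theorem}[Dickson; see {\cite[Propositions 15 and 16]{Serre}}]\label{thm:dickson}
Let $G$ be a subgroup of $\GL(2,\FF_p)$. If $p\mid\#G$, then $G$ stabilizes a line or contains $\SL(2,\FF_p)$. If $p\nmid\#G$, then the image of $G$ in $\PGL(2,\FF_p)$ is cyclic, dihedral, $A_4$, $S_4$, or $A_5$.
\end{theorem}

\begin{prop}[{\cite[Table 1, curves 32A2, 64A1, 36A3, 144A3]{Cremona}}]\label{prop:rank}
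The curves $y^2=x^3-x$ and $y^2=x^3-4x$ have rank $0$ over $\Q$. The only affine rational point on $y^2=x^3\mp27$ is $(\pm3,0)$.
\end{prop}

The next lemma is classical. See \cite[\S5.3]{Serre} for (1), \cite[\S2]{GL} for (2), and \cite{Yelton} for a full set of generators of $\Q(E[8])$.

\begin{lemma}\label{lem:fields}
Choose $w_1,w_2,w_3$ with $w_1^4=e_2-e_3$, $w_2^4=e_3-e_1$, and $w_3^4=e_1-e_2$.
\begin{enumerate}
\item $\Q(E[3])$ is an extension of $\Q(\zeta_3,\sqrt[3]\Delta)$ of $2$-power degree.
\item $\Q(E[4])$ contains each $w_j^2$, and hence it contains $M=\Q(i,\sqrt[4]\Delta)$. If $\Delta\notin\pm\Q^{\times2}$, then $\Gal(M/\Q)$ is dihedral of order $8$ and $\Gal(M/\Q(i))$ is cyclic.
\item $\Q(E[8])$ contains each $w_j/w_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $x$-coordinates of the points of order $3$ are the roots of $x^4+2Ax^2+4Bx-A^2/3$. The resolvent cubic of this quartic is $(z-2A/3)^3+\Delta/27$, which gives (1).

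Over a number field $K$ containing the $e_j$, the point $(e_j,0)$ lies in $2E(K)$ if and only if each $e_j-e_k$ is a square in $K$ \cite[Theorem 4.2]{Knapp}. Since $\Delta=(2w_1^2w_2^2w_3^2)^4$, we get the inclusions in (2). If $\Delta\notin\pm\Q^{\times2}$, then $\Delta$ is not a square in $\Q(i)$, and the rest of (2) is Kummer theory.

For (3), let $K=\Q(E[8])$ and write $e_1-e_2=\alpha^2$ and $e_1-e_3=\beta^2$ with $\alpha,\beta\in K$. Over $K$, the curve $E$ is $y^2=x(x+\alpha^2)(x+\beta^2)$, and it has a $2$-isogeny $\phi$ to
$$E'\colon y^2=x\bigl(x-(\alpha+\beta)^2\bigr)\bigl(x-(\alpha-\beta)^2\bigr)$$
by \cite[III.4.5]{Silverman}. As $E'[4]\subseteq\phi(E[8])\subseteq E'(K)$, the same criterion shows that $4\alpha\beta$ is a square in $K$. Since $\zeta_8\in K$, it follows that $(w_3/w_2)^4=-(\alpha/\beta)^2$ is a fourth power in $K$, so $w_3/w_2\in K$. The other ratios follow by symmetry.
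\end{proof}

Both of our Diophantine arguments will end with $B=0$, a case that we can exclude at once.

\begin{lemma}\label{lem:1728}
If $B=0$, then $\Q(E[4])$ contains neither $\Q(E[3])$ nor $\Q(E[8])$.
\end{lemma}

\begin{proof}
Choose $\sigma\in G_\Q$ with $\sigma(\zeta_{24})=\zeta_{24}^{-5}$. Then $\sigma(i)=-i$, so $\sigma$ anticommutes with the automorphism $(x,y)\mapsto(-x,iy)$ of $E$. On every Tate module, $\sigma$ therefore has trace $0$ and satisfies $\sigma^2=-\det\sigma$. Thus $\sigma^2$ acts on $E[24]$ as multiplication by $5$, which is trivial on $E[4]$ but not on $E[3]$ or $E[8]$.
\end{proof}

\section{Coincidences at a single prime}\label{sec:towers}

In this section we prove Theorem \ref{thm:vertical}, beginning with odd primes.

\subsection{The case of odd $p$}

The argument here is a shorter form of the one in \cite[\S3.1]{DLR}.

\begin{prop}\label{prop:odd}
If $p$ is odd and $n\geq 1$, then $\zeta_{p^{n+1}}\notin\Q(E[p^n])$. In particular, $\Q(E[p^n])\neq\Q(E[p^{n+1}])$.
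\end{prop}

\begin{proof}
Let $\sigma\in G_\Q$ restrict to a generator of $\Gal(\Q(\zeta_{p^{n+1}})/\Q)$, a group of order $p^n(p-1)$. The determinant of $\rho_{E,p}(\sigma)$ is not a square in $\FF_p$, so this matrix has distinct eigenvalues and its order is prime to $p$. Hence the order of $\sigma$ on $\Q(E[p^n])$ is not divisible by $p^n$.
\end{proof}

\subsection{The case $p=2$ and $n\geq2$}

We first need the points of one curve over $\Q(\zeta_8)$.

\begin{lemma}\label{lem:quartic}
If $x,y\in\Q(\zeta_8)$ are non-zero and $y^2=x^4+1$, then $x^4=1$.
\end{lemma}

\begin{proof}
Setting $X=2(y+x^2)$ and $Y=2xX$ identifies the smooth projective model of this curve with $Y^2=X^3-4X$. Its twists by $\pm1$ and $\pm2$ have rank $0$ by Proposition \ref{prop:rank}, so it has rank $0$ over $\Q(\zeta_8)=\Q(i,\sqrt2)$. A prime above $3$ is unramified and of good reduction, with residue field $\FF_9$. Reduction at this prime is injective on torsion \cite[IV.6.1, VII.3.1]{Silverman}, so by Hasse's bound there are at most $16$ points. We can list $16$: two at infinity, two with $x=0$, four with $y=0$, and eight with $x^4=1$ and $y=\pm\sqrt2$.
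\end{proof}

\begin{prop}\label{prop:48}
If $n\geq2$, then $\Q(E[2^n])\neq\Q(E[2^{n+1}])$.
\end{prop}

\begin{proof}
Suppose that the two fields are equal. We reduce to $n=2$ by a standard squaring argument (the same reduction appears in \cite{Yvon}). If $n\geq3$ and $\sigma\in G_\Q$ acts on $T_2(E)$ as $\Id+2^{n-1}X$, then $\sigma^2\equiv\Id+2^nX\bmod 2^{n+1}$. Now $\sigma^2$ fixes $E[2^n]$, hence $E[2^{n+1}]$, and so $X\equiv0\bmod2$. This shows that $\Q(E[2^{n-1}])=\Q(E[2^n])$.

So let $L=\Q(E[4])=\Q(E[8])$, and put $F=\Q(E[2])$, $G=\Gal(L/\Q)$, and $N=\Gal(L/F)$.

\emph{Step 1: $[L:F(i)]\leq2$.} An element $\sigma\in N$ acts on $E[8]$ as $\Id+2X$, and it is determined by $X_\sigma=X\bmod2$. Its square $\Id+4(X+X^2)$ fixes $E[4]$, hence $E[8]$, so $X_\sigma$ is idempotent. Thus $X_\sigma$ is $0$ or $\Id$, or else it has rank $1$ and trace $1$. Since $\det\sigma\equiv1+2\tr X\bmod4$, the subgroup $N_0=\Gal(L/F(i))$ acts on $E[4]$ by $\pm\Id$. Hence $N_0$ is central in $G$ of order at most $2$, and $N\smallsetminus N_0$ has at most two elements.

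\emph{Step 2: $F(i)\subseteq\Q(\zeta_8)$.} Suppose that $3\mid[F:\Q]$. Then $G$ permutes the three lines of $E[2]$ transitively, so an $X_\sigma$ of rank $1$ would have at least three conjugates. Therefore $N=N_0$. As $\zeta_8\in L$, we have $4\mid\#G$, which forces $[F:\Q]=6$. Each $\sigma\in N$ acts on $E[8]$ as $\pm(\Id+4Y)$, where $Y\bmod 2$ commutes with $\GL(2,\FF_2)$ and so is scalar. Then $\det\sigma\equiv1\bmod8$, so $\zeta_8$ lies in the sextic field $F$, which is absurd.

It follows that $F=\Q(\sqrt\Delta)$ and $[L:\Q]\leq8$. If $\Delta\in\pm\Q^{\times2}$, then $F(i)=\Q(i)$. Otherwise $L$ is the dihedral field $M$ of Lemma \ref{lem:fields}(2), and both $F(i)$ and $\Q(\zeta_8)$ equal its largest abelian subfield.

\emph{Step 3: a point on the quartic.} By Lemma \ref{lem:fields}(3), the ratios $w_1/w_2$, $w_2/w_3$, $w_3/w_1$ lie in $L$. Their fourth powers lie in $F$, so a generator of $N_0$ multiplies each of them by a power of $i$. This generator fixes $i$ and has order at most $2$, so each multiplier is $\pm1$. Hence the squares of the ratios lie in $F(i)$. The product of the three ratios is $1$, so at least one multiplier is $+1$, and after a cyclic renumbering we have $w_1/w_2\in F(i)$. Thus
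$$x=w_1/w_2\qquad\text{and}\qquad y=i\,(w_3/w_2)^2$$
are non-zero elements of $\Q(\zeta_8)$, and $w_1^4+w_2^4+w_3^4=0$ gives $y^2=x^4+1$. By Lemma \ref{lem:quartic} we get $e_2-e_3=e_3-e_1$. Since $e_1+e_2+e_3=0$, this means that $e_3=0$. So $B=0$, contradicting Lemma \ref{lem:1728}.
\end{proof}

\subsection{The case $p=2$ and $n=1$}

\begin{prop}\label{prop:24}
If $\Q(E[2])=\Q(E[4])$, then $E$ belongs to the family of Theorem \ref{thm:vertical}.
\end{prop}

\begin{proof}
Let $F$ be the common field and let $G=\Gal(F/\Q)\subseteq S_3$. Since $i\in F$, the group $G$ acts on $i$ by the sign character and contains a transposition, say $\tau=(2\,3)$. Therefore $G$ permutes
$$\theta_1=\frac{e_2-e_3}{2i},\qquad\theta_2=\frac{e_3-e_1}{2i},\qquad\theta_3=\frac{e_1-e_2}{2i}$$
as it permutes the $e_j$. Each $\theta_j$ is a square in $F$, by Lemma \ref{lem:fields}(2) and because $2i=(1+i)^2$.

We choose square roots $\beta_j$ of the $\theta_j$ that are permuted in the same way. We have $\tau\beta_1=\pm\beta_1$, and after replacing $i$ by $-i$ and $\beta_1$ by $i\beta_1$ if necessary, we may assume that $\tau\beta_1=\beta_1$. If $G=S_3$, take $\beta_2$ and $\beta_3$ to be the images of $\beta_1$ under the $3$-cycles. If $G=\langle\tau\rangle$, take either choice of $\beta_2$ and put $\beta_3=\tau\beta_2$.

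Since $\sum\beta_j^2=0$, there are $u,v\in\Q$, with $v\neq0$, such that
$$\prod_j(X-\beta_j)=X^3-2uX^2+2u^2X-v.$$
The number $w=i(\beta_2-\beta_1)(\beta_3-\beta_2)(\beta_1-\beta_3)$ is rational too, and $-w^2$ is the discriminant of this cubic. That is,
\begin{equation}\label{eq:conic}
w^2=16u^6-40u^3v+27v^2=(4u^3-5v)^2+2v^2.
\end{equation}
Next, $-6A=\sum_{j<k}(e_j-e_k)^2=-4\sum\beta_j^4=32u(u^3-v)$. We also have $3e_1=2i(\beta_3^2-\beta_2^2)$ and its cyclic permutations, while $\prod_{j<k}(\beta_j+\beta_k)=4u^3-v$. Hence
$$A=-\tfrac{16}{3}\,u(u^3-v),\qquad B=-e_1e_2e_3=\tfrac{8}{27}\,w(4u^3-v).$$

By \eqref{eq:conic}, there is $s\in\Q^\times$ with $w+(4u^3-5v)=sv$ and $w-(4u^3-5v)=2v/s$. Put $D=s^2+10s-2$, which is non-zero because $s$ is rational. Solving the two equations gives $v=8su^3/D$ and $w=4(s^2+2)u^3/D$. In particular $u\neq0$, and with $\mu=3D/(2u)$ we find
$$\mu^4A=-27D^3(s^2+2s-2),\qquad\mu^6B=54D^4(s^2+2)(s^2+8s-2).$$
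For $s=-1-t$, these are $A(t)$ and $B(t)$.
\end{proof}

Theorem \ref{thm:vertical} follows from Propositions \ref{prop:odd}, \ref{prop:48}, and \ref{prop:24}.

\section{The abelian part of a prime division field}\label{sec:abelian}

In this section we prove parts (2) and (3) of Theorem \ref{thm:horizontal}. All the group theory is in the following lemma.

\begin{lemma}\label{lem:group}
Let $p$ be odd, and let $G\subseteq\GL(2,\FF_p)$ be a subgroup with $\det G=\FF_p^\times$ that contains an element $c$ with eigenvalues $1$ and $-1$. Put $G'=[G,G]$ and $C=(G\cap\SL(2,\FF_p))/G'$. Then $C$ is cyclic of order dividing $p-1$. If $G$ stabilizes no line, then $\#C\leq2$.
\end{lemma}

\begin{proof}
Work in a basis of eigenvectors of $c$. If $u\in G$ is upper or lower triangular and unipotent, then $cuc^{-1}u^{-1}=u^{-2}$, so $u\in G'$. If $G$ contains $\SL(2,\FF_p)$, which is generated by such elements, then $C$ is trivial. If $G$ stabilizes a line, then that line is an eigenspace of $c$, so $G$ is triangular. In this case the upper left entry exhibits $C$ as a quotient of a subgroup of $\FF_p^\times$.

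In the remaining case $p\nmid\#G$, by Theorem \ref{thm:dickson}. The projective image $\overline G$ is not cyclic, since otherwise $G$ would be abelian and would stabilize the eigenspaces of $c$. So $\overline G$ is dihedral, $A_4$, $S_4$, or $A_5$. Each of these groups has a maximal cyclic subgroup of order $2$, generated by a reflection in a dihedral group, a transposition in $S_4$, or any involution in $A_4$ or $A_5$. Let $g\in G$ lift such a generator, and let $Z$ be the centralizer of $g$ in $G$. Since $g$ is not scalar, $Z\subseteq\FF_p[g]^\times$, and $\FF_p[g]^\times/\FF_p^\times$ is cyclic. So the image of $Z$ in $\overline G$ has order $2$. The conjugacy class of $g$ lies in the coset $gG'$, and therefore
$$(p-1)\,\#C=[G:G']\leq\#Z\leq2(p-1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horizontal}, parts (2) and (3)]
Let $p$ be odd. Lemma \ref{lem:group} applies to the image of $\rho_{E,p}$, with $C=\Gal(K_p(E)/\Q(\zeta_p))$. In particular, $[K_p(E):\Q]$ is prime to $p$. By the Kronecker--Weber theorem, the inertia group $I$ at $p$ in $\Gal(K_p(E)/\Q)$ is a quotient of $\Z_p^\times$, so its order divides $p-1$. It also maps onto $\Gal(\Q(\zeta_p)/\Q)$, since $p$ is totally ramified in $\Q(\zeta_p)$. Hence $I\simeq(\Z/p\Z)^\times$ and $\Gal(K_p(E)/\Q)=I\times C$. This proves (2), with $F$ the fixed field of $I$.

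Now let $\zeta_{q^n}\in\Q(E[p])$. If $p=2$, then $(\Z/q^n\Z)^\times$ is an abelian quotient of even order of a subgroup of $S_3$, so $q^n=3$. If $p$ is odd, then $C$ maps onto $\Gal(\Q(\zeta_{pq^n})/\Q(\zeta_p))\simeq(\Z/q^n\Z)^\times$. So $\varphi(q^n)$ divides $p-1$, and $E$ has a rational $p$-isogeny if $\varphi(q^n)>2$. By \cite[Theorem 1]{Mazur}, such an isogeny exists only for the primes listed in (3).
\end{proof}

We record what the last paragraph shows without Mazur's theorem.

\begin{corollary}\label{cor:roots}
Let $p\neq q$ be primes with $\zeta_{q^n}\in\Q(E[p])$. If $p=2$, then $q^n=3$. If $p$ is odd, then $(\Z/q^n\Z)^\times$ is cyclic of order dividing $p-1$, and $E[p]$ is reducible if this order exceeds $2$.
\end{corollary}

\section{The proof of Theorem \ref{thm:horizontal}(1)}\label{sec:horizontal}

We begin with two lemmas, which exclude a pair of odd primes and the level $4$.

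\begin{lemma}\label{lem:oddodd}
If $2<p<q$ are primes and $n,m\geq1$, then $\Q(E[p^n])\neq\Q(E[q^m])$.
\end{lemma}

\begin{proof}
Suppose that both fields equal $L$, and let $G=\Gal(L/\Q)$. The order of $G$ divides $\#\GL(2,\Z/p^n\Z)=p^{4n-3}(p-1)^2(p+1)$, so it is prime to $q$. Hence $L=\Q(E[q])$. Since $q-1$ does not divide $p-1$, Corollary \ref{cor:roots} shows that $n\geq2$. Applied to $\zeta_{p^n}\in\Q(E[q])$, the same corollary shows that $p\mid q-1$ and that $E[q]$ is reducible. By Maschke's theorem $G$ acts diagonally on $E[q]$, so $G$ is abelian. It therefore preserves the eigenspaces of $c$ on $E[p^n]$, and acts diagonally there as well.

The ramification index of $q$ in $L$ is a multiple of $q-1$, hence of $p$. So there is $\tau\in G_\Q$, in an inertia group at $q$, whose image in $G$ has order $p$. As $\tau$ fixes $\zeta_{p^n}$, it acts on $E[p^n]$ as $\diag(1+p^{n-1}u,\,1-p^{n-1}u)$ with $p\nmid u$. On $T_p(E)$ we thus have $\tau=\Id+p^{n-1}X$ with $X\equiv\diag(u,-u)\bmod p$. By Hensel's lemma, $X$ has an eigenvalue $\lambda\in\Z_p^\times$. The eigenvalue $1+p^{n-1}\lambda$ of $\tau$ has infinite order, because $1+p\Z_p$ is torsion-free. This is impossible, since a power of $\tau$ is unipotent.
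\end{proof}

The last step of the next proof uses the curves $y^2=x^3\mp27$. Curves in the same isogeny classes play this role in \cite[\S6]{DLR} and \cite[\S3]{GL}, where they are reached through modular curves.

\begin{lemma}\label{lem:four}
If $q$ is an odd prime and $m\geq1$, then $\Q(E[4])\neq\Q(E[q^m])$.
\end{lemma}

\begin{proof}
Suppose that both fields equal $L$, and put $F=\Q(E[2])$, $G=\Gal(L/\Q)$, and $N=\Gal(L/F)$. Every $2$-subgroup of $G$ acts faithfully on $E[q]$. The group $N$ has exponent at most $2$, so its action on $E[q]$ is diagonalizable. Hence $\#N$ divides $4$, and $\#G$ divides $24$.

\emph{Step 1: $\Delta\in\pm\Q^{\times2}$.} If not, a Sylow $2$-subgroup $P$ of $G$ maps isomorphically onto the dihedral group $\Gal(M/\Q)$ of Lemma \ref{lem:fields}(2). Every element of $P$ that moves $i$ is then a non-central involution. Since $P$ maps onto the Sylow $2$-subgroup of $\Gal(\Q(\zeta_{4q})/\Q)$, one of these involutions fixes $\zeta_q$. But the only involution in $\SL(2,\FF_q)$ is $-\Id$, which is central. This proves the claim, and it follows that $F$ has no quadratic subfield other than possibly $\Q(i)$.

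\emph{Step 2: $q^m=3$.} The only involution in $(\Z/q^m\Z)^\times$ is $-1$, so $N$ fixes the real subfield of $\Q(\zeta_{q^m})$. If $q^m>3$, this is a non-trivial real abelian subfield of $F$. By Step 1 it is cubic and equal to $F$. Then $[L:\Q]\leq12=\varphi(4q^m)$, so $L=\Q(\zeta_{4q^m})$. The numbers $e_1-e_2$, $e_2-e_3$, $e_3-e_1$ are real and conjugate, and their sum is $0$, so one is positive and another is negative. They are squares in $L$, so $L$ has a real element with a non-real conjugate. This cannot happen in an abelian field.

\emph{Step 3: $\Delta$ is a cube.} If not, then $\Q(\zeta_3,\sqrt[3]\Delta)\subseteq L$ has Galois group $S_3$. The image of $N$ in $S_3$ is a normal $2$-subgroup, hence trivial. So $\Q(\zeta_3)\subseteq F$, contrary to Step 1.

We conclude that $\Delta=\pm d^6$ with $d\in\Q^\times$. The identity $(108B)^2=(-12A)^3-27\Delta$ shows that $(-12A/d^2,\,108B/d^3)$ lies on $y^2=x^3\mp27$. By Proposition \ref{prop:rank} we get $B=0$, contradicting Lemma \ref{lem:1728}.
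\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horizontal}, part (1)]
Let $L=\Q(E[p^n])=\Q(E[q^m])$ with $p<q$. By Lemma \ref{lem:oddodd}, we have $p=2$. If $n\geq3$, then $\zeta_8\in L$, and so $\zeta_8\in\Q(E[q])$ because $[L:\Q(E[q])]$ is odd. This contradicts Corollary \ref{cor:roots}, as $(\Z/8\Z)^\times$ is not cyclic. Lemma \ref{lem:four} excludes $n=2$. Hence $n=1$, and Corollary \ref{cor:roots} gives $q^m=3$.

It remains to find the curves with $L=\Q(E[2])=\Q(E[3])$. Here $\Q(\sqrt\Delta)=\Q(\zeta_3)$, and $H=\Gal(L/\Q(\zeta_3))$ has order $1$ or $3$. So $L=\Q(\zeta_3,\sqrt[3]\Delta)$ by Lemma \ref{lem:fields}(1). The subspace of $E[3]$ fixed by $H$ is non-zero and stable under $c$. An eigenvector of $c$ in it gives a rational point of order $3$ on $E$ or on its twist by $-3$. The twist has the same $2$- and $3$-division fields as $E$, so we may assume that $E$ itself has such a point. Moving it to the origin, with tangent line $y=0$, we get
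$$E\colon y^2+axy+by=x^3,\qquad\Delta=b^3(a^3-27b),$$
where $(a,b)$ may be replaced by $(\mu a,\mu^3b)$ for any $\mu\in\Q^\times$. A point of order $2$ satisfies $2y+ax+b=0$, hence $y^2=-x^3$, so it has the form $(-z^2,z^3)$ with $z=-y/x$. Thus $L$ is also the splitting field of
\begin{equation}\label{eq:cubic}
2z^3-az^2+b.
\end{equation}
We compare the two descriptions of $L$ by Kummer theory. If $f,g\in\Q^\times$ and $\Q(\zeta_3,\sqrt[3]f)=\Q(\zeta_3,\sqrt[3]g)$, then $f/g$ or $fg$ is a cube in $\Q(\zeta_3)$, and hence, by taking norms, in $\Q$.

If $a=0$, then $\Q(\zeta_3,\sqrt[3]{b/2})=\Q(\zeta_3,\sqrt[3]b)$, so $b^2/2$ is a cube. We may then rescale so that $b=4$, and $E$ is isomorphic to $y^2=x^3+4$, that is, to $E'_0$.

If $a\neq0$, put $k=a^3/(27b-a^3)$ and rescale by $\mu=3k/a$. This gives
$$a=3k,\qquad b=k^2(k+1),\qquad\Delta=-27k^8(k+1)^3.$$
Therefore $L=\Q(\zeta_3,\sqrt[3]k)$, and $k+1=r^2$ for some $r\in\Q^\times$ because $\Q(\sqrt\Delta)=\Q(\sqrt{-3})$. The substitution $z=-kr/W$ turns \eqref{eq:cubic} into a multiple of $W^3-3kW-2kr$. By Cardano's formula, the roots of this cubic are $\gamma+k/\gamma$ with $\gamma^3=k(r+1)$, and each such $\gamma$ is a $\Q(\zeta_3)$-linear combination of the roots. So $L=\Q(\zeta_3,\sqrt[3]{k(r+1)})$.

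It follows that $r+1$ or $k^2(r+1)=(r-1)^2(r+1)^3$ is a cube. Changing the sign of $r$ if necessary, we obtain $r-1=t^3$ and $k=t^3(t^3+2)$ for some $t\in\Q^\times$. Our model has $c_4=9k^3(k-8)$ and $c_6=27k^4(k^2+20k-8)$, so $E$ is $\Q$-isomorphic to
$$y^2=x^3-3k^3(k-8)x-2k^4(k^2+20k-8).$$
Substituting $k=t^3(t^3+2)$ gives the model of \cite{DLR}, and dividing the coefficients by $t^8$ and $t^{12}$ gives $E'_t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} J. Brau and N. Jones, \emph{Elliptic curves with $2$-torsion contained in the $3$-torsion field}, Proc. Amer. Math. Soc. \textbf{144} (2016), 925--936.

\bibitem{Cremona} J. E. Cremona, \emph{Algorithms for Modular Elliptic Curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem{DLR} H. B. Daniels and \'A. Lozano-Robledo, \emph{Coincidences of division fields}, Ann. Inst. Fourier \textbf{73} (2023), 163--202. Numbering and formulas are quoted from arXiv:1912.05618.

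\bibitem{DR} H. B. Daniels and J. Rouse, \emph{Near coincidences and nilpotent division fields}, Pacific J. Math. \textbf{342} (2026), no.~1; arXiv:2409.00881.

\bibitem{GL} E. Gonz\'alez-Jim\'enez and \'A. Lozano-Robledo, \emph{Elliptic curves with abelian division fields}, Math. Z. \textbf{283} (2016), 835--859.

\bibitem{Knapp} A. W. Knapp, \emph{Elliptic Curves}, Mathematical Notes 40, Princeton University Press, 1992.

\bibitem{LR} \'A. Lozano-Robledo, \emph{Galois representations attached to elliptic curves with complex multiplication}, Algebra Number Theory \textbf{16} (2022), 777--837.

\bibitem{Mazur} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem{MS} A. Milner and J. Shotton, \emph{The smallest invariant factor of elliptic curves, and coincidences}, arXiv:2604.21601.

\bibitem{RZB} J. Rouse and D. Zureick-Brown, \emph{Elliptic curves over $\Q$ and $2$-adic images of Galois}, Res. Number Theory \textbf{1} (2015), Art.~12.

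\bibitem{Serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. (2) \textbf{88} (1968), 492--517.

\bibitem{Silverman} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem{Yelton} J. Yelton, \emph{A note on $8$-division fields of elliptic curves}, arXiv:1704.06190.

\bibitem{Yvon} Z. Yvon, \emph{Coincidences of division fields of an elliptic curve defined over a number field}, arXiv:2407.14370.

\end{thebibliography}

\end{document}
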